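\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{intrthm}{Theorem}
\numberwithin{equation}{section}

\title[A short proof of Johnson--Schechtman inequalities]{A short proof of the weighted and multivariate Johnson--Schechtman inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rzeszut's decomposition theorem for moments of order at most one of nonnegative generalized $U$-statistics. It consists of choosing a norming functional and applying the inequalities of H\"older and Jensen, and it treats any number $m$ of variables at once. For the moment of order $1/p$ it gives the constant $2^{m(1-1/p)}$, which is optimal up to the value of the base. The same argument proves the weighted Johnson--Schechtman inequality with an improved constant.
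\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For independent nonnegative random variables $X_i$ and $s\geq1$, Rosenthal's inequality \cite{Ros} reads
\[
\E\Big(\sum_i X_i\Big)^s\simeq_s\Big(\sum_i\E X_i\Big)^s+\sum_i\E X_i^s .
\]
Moments of order $1/p\leq 1$ are described by a sum of two spaces instead of an intersection. By a theorem of Johnson and Schechtman \cite{JS},
\begin{equation}\label{eq:JS}
\E\Big(\sum_i|X_i|^p\Big)^{1/p}\simeq_p\inf_{X_i=Y_i+Z_i}\bigg\{\sum_i\E|Y_i|+\Big(\sum_i\E|Z_i|^p\Big)^{1/p}\bigg\}.
\end{equation}
Gin\'e, Lata\l a and Zinn \cite{GLZ} extended Rosenthal's inequality to generalized $U$-statistics. For kernels of two variables, Klass and Nowicki \cite{KN} gave two-sided bounds which also cover low moments. The analogue of \eqref{eq:JS} for kernels of $m$ variables, a decomposition into $2^m$ summands, is the main theorem of Rzeszut's paper \cite{R1}. It is applied there to the interpolation of Hoeffding subspaces of $L^1$.

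The proof in \cite{R1} first establishes a weighted form of \eqref{eq:JS} on finite probability spaces, by a Lagrange multiplier analysis of an extremal function; see also \cite{R2}. It then discretizes and proceeds by induction on $m$. At each step the pieces of the decomposition depend on too many variables, and the weighted inequality is needed to remove this dependence. Later Rzeszut \cite{R3}, building on ideas of Dilworth \cite{Dil}, found a shorter route. It is written for $m=p=2$, in the more general setting of two-parameter filtrations, which we do not consider. It convexifies the norms, identifies the duals of the resulting spaces of adapted sequences by means of Doob's inequality, and ends with an iterated Burkholder--Rosenthal inequality.

The proof below needs no induction, discretization or convexification, and it uses no moment or maximal inequality, not even \eqref{eq:JS}. Throughout, $1\leq p<\infty$ and $1/p+1/q=1$. We begin with the weighted inequality, whose full form is Theorem \ref{thm:weighted}.

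\begin{intrthm}\label{i:weighted}
Let $X_1,\dots,X_n$ be independent and integrable, and let $W_i$ be $[0,1]$-valued random variables with $\E(W_i\mid X_i)\geq\kappa>0$. Then $\E(\sum_i|W_iX_i|^p)^{1/p}$ is at least $2^{-1/q}\kappa^{2-1/p}$ times the infimum in \eqref{eq:JS}.
\end{intrthm}

The main result is the decomposition theorem \cite[Theorems 4.3 and 4.5]{R1}. Our proof of it does not depend on Theorem \ref{i:weighted}. Let $\Ob$ be the disjoint union of $n$ copies of a probability space $\Omega$. A family of kernels $f_i\in L^1(\Omega^m)$, $i\in[n]^m$, is then a single function $f$ on $\Ob^m$. For $J\subset[m]$ we write $J'=[m]\setminus J$.

\begin{intrthm}\label{i:main}
Put
\[
N(f)=\int_{(\Omega^n)^m}\Big(\sum_{i\in[n]^m}\big|f_i\big(x^{(1)}_{i_1},\dots,x^{(m)}_{i_m}\big)\big|^p\Big)^{1/p}\dd x^{(1)}\cdots\dd x^{(m)}.
\]
Then
\begin{equation}\label{eq:main}
N(f)\leq\inf_{f=\sum_Ja_J}\ \sum_{J\subset[m]}\|a_J\|_{L^1(\Ob^{J'},L^p(\Ob^J))}\leq2^{m/q}N(f).
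\end{equation}
If $2^{m/q}$ is replaced by $4^m$, the $a_J$ can be required to have disjoint supports.
\end{intrthm}

In particular, the constants are bounded independently of $n$, $p$ and $\Omega$. The recursion in \cite{R1} gives a constant $2^{O(m^2)}$. We show that the best constant in \eqref{eq:main} is at least $(e/(e-1))^{m/q}$. As in \cite{R1}, there is a counterpart for mean zero kernels (Corollary \ref{cor:meanzero}).

\begin{intrthm}\label{i:meanzero}
Let $1\leq r\leq2$, and let $f_i\in L^r(\Omega^m)$ have mean zero in each variable and vanish unless $i_1<\dots<i_m$. Then
\[
\Big\|\sum_if_i(x_{i_1},\dots,x_{i_m})\Big\|_{L^r(\Omega^n)}\simeq_m\inf_{f=\sum_Ja_J}\ \sum_{J\subset[m]}\|a_J\|_{L^r(\Ob^{J'},L^2(\Ob^J))}.
\]
\end{intrthm}

The idea is as follows. A function $g$ norming $f$ in the interpolation sum satisfies $2^m$ constraints. Let $T$ be the $U$-statistic with kernels $g_i^q$. If $T$ were bounded by a constant, H\"older's inequality would finish the proof. By the convexity of $t\mapsto t^{-1/q}$, it suffices to bound the conditional mean of $T$ given the arguments of any one kernel. This mean is a sum of $2^m$ terms, and the constraints say that each of them is at most $1$.

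The ingredients have precedents. The duality between sums and intersections is standard and is used in \cite{R1,R3}. Dividing by a random sum and applying convexity to each term is the argument behind de Caen's lower bound for the probability of a union \cite{dC}. A related conditional H\"older estimate occurs in the one-variable argument of \cite[Theorem 3.5]{R1}, where the denominator is built from the extremal $f$. Building it from $g$ instead is what removes both the extremal problem and the induction. The easy inequality in \eqref{eq:main}, the passage to disjoint supports and the reduction of mean zero kernels to nonnegative ones follow \cite{R1}.

Section \ref{sec:basic} fixes the notation and produces $g$. Section \ref{sec:weighted} treats weights. Section \ref{sec:decomp} contains the proofs of Theorems \ref{i:main} and \ref{i:meanzero}. The complete proof of Theorem \ref{i:main} consists of Lemma \ref{lem:dual} and Subsection \ref{ss:general}.

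\section{Basic notions and facts}\label{sec:basic}

\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, and $\simeq_m$ denotes equivalence up to constants depending only on $m$. Scalars are real. Complex kernels in Theorems \ref{i:weighted} and \ref{i:main} are handled by passing to their moduli.

\textbf{Interpolation sums.} Let $S$ be a finite measure space. For a function $a$ on $S^m$ and $J\subset[m]$ put
\[
\|a\|_J=\int_{S^{J'}}\Big(\int_{S^J}|a(z)|^p\dd z_J\Big)^{1/p}\dd z_{J'},\qquad
\|a\|_\Sigma=\inf_{a=\sum_Ja_J}\sum_{J\subset[m]}\|a_J\|_J .
\]
Here $S^\emptyset$ is a point of mass one, so $\|\cdot\|_\emptyset$ is the $L^1$ norm. None of these quantities changes when $a$ is multiplied by a function of modulus one.

For Section \ref{sec:weighted} only, we allow functions $a=(a_\lambda)_{\lambda\in\Lambda}$ with a finite index set $\Lambda$. Then $|a|^p$ stands for $\sum_\lambda|a_\lambda|^p$, $|g|^q$ for $\sum_\lambda|g_\lambda|^q$, and $ag$ for $\sum_\lambda a_\lambda g_\lambda$. Nonnegativity is meant coordinatewise.

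\textbf{Duality.} We need one half of the usual description of the dual of a sum.

\begin{lem}\label{lem:dual}
Let $p>1$ and let $f\geq0$ be integrable on $S^m$. There is a bounded $g\geq0$ such that $\|f\|_\Sigma\leq\int fg$ and, for every $J\subset[m]$,
\begin{equation}\label{eq:marginals}
G_J(z_{J'}):=\int_{S^J}|g(z)|^q\dd z_J\leq1\qquad\text{for almost every }z_{J'}\in S^{J'}.
\end{equation}
\end{lem}

\begin{proof}
The seminorm $\|\cdot\|_\Sigma$ is dominated by the $L^1$ norm. By the Hahn--Banach theorem and $(L^1)^*=L^\infty$, there is a bounded $g$ with $\int fg=\|f\|_\Sigma$ and
\[
\int ag\leq\|a\|_\Sigma\leq\|a\|_J\qquad\text{for all }a\in L^1\text{ and }J\subset[m].
\]
Fix $J$, let $B=\{G_J>1\}$ and take $a_\lambda=\one_B(z_{J'})|g_\lambda|^{q-1}\sgn g_\lambda$. Then $ag=|a|^p=\one_B|g|^q$, so the inequality reads $\int_BG_J\leq\int_BG_J^{1/p}$. Both integrals are finite and $G_J>G_J^{1/p}$ on $B$, hence $B$ is a null set. Finally, replace each $g_\lambda$ by $|g_\lambda|$.
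\end{proof}

\section{Weighted inequalities}\label{sec:weighted}

We first isolate an estimate which involves no independence.

\begin{lem}\label{lem:weights}
Let $p>1$ and $K,\kappa>0$. For $\alpha$ in a finite set, let $u_\alpha\geq0$ be integrable and $v_\alpha\geq0$ be bounded, both measurable with respect to a sigma-algebra $\mathcal G_\alpha$. Let $w_\alpha$ be $[0,1]$-valued random variables, and put $T=\sum_\alpha v_\alpha^q$. Suppose that
\[
\E(T\mid\mathcal G_\alpha)\leq K\quad\text{and}\quad\E(w_\alpha\mid\mathcal G_\alpha)\geq\kappa\qquad\text{on }\{u_\alpha>0\}.
\]
Then
\[
\E\Big(\sum_\alpha(w_\alpha u_\alpha)^p\Big)^{1/p}\geq\kappa^{1+1/q}K^{-1/q}\sum_\alpha\E u_\alpha v_\alpha .
\]
\end{lem}

\begin{proof}
Put $s=1/q$ and $c=K/\kappa$. The convex function $t^{-s}$ lies above its tangent at $c$, that is, $t^{-s}\geq c^{-s}(1+s-st/c)$. By H\"older's inequality and $w_\alpha\leq1$, on $\{T>0\}$ we have
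\[
\Big(\sum_\alpha(w_\alpha u_\alpha)^p\Big)^{1/p}\geq T^{-s}\sum_\alpha w_\alpha u_\alpha v_\alpha
\geq c^{-s}\sum_\alpha u_\alpha v_\alpha\Big[(1+s)w_\alpha-\frac{sT}{c}\Big].
\]
On $\{T=0\}$ the last expression vanishes, so it is bounded by the first one everywhere. Take expectations, conditioning the $\alpha$-th term on $\mathcal G_\alpha$. On $\{u_\alpha>0\}$ the bracket has conditional mean at least $(1+s)\kappa-sK/c=\kappa$.
\end{proof}

\begin{thm}\label{thm:weighted}
Let $\mathcal F_1,\dots,\mathcal F_n$ be independent sigma-algebras in a probability space $(\Omega,\mathcal F,\mu)$, let $S=\bigsqcup_i(\Omega,\mathcal F_i,\mu)$ and let $\Lambda$ be a finite set. Let $f_{i,\lambda}$ be integrable and $\mathcal F_i$-measurable, and let $w_{i,\lambda}$ be $[0,1]$-valued random variables. For $0<\kappa\leq1$ put $A_{i,\lambda}=\{\E(w_{i,\lambda}\mid\mathcal F_i)\geq\kappa\}$. Then
\[
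\E\Big(\sum_{i,\lambda}|w_{i,\lambda}f_{i,\lambda}|^p\Big)^{1/p}\geq2^{-1/q}\kappa^{2-1/p}\Big\|\bigsqcup_i(\one_{A_{i,\lambda}}f_{i,\lambda})_{\lambda\in\Lambda}\Big\|_{(L^1+L^p)(S,\ell^p(\Lambda))}.
\]
\end{thm}

\begin{proof}
For $p=1$, condition each term on $\mathcal F_i$. For $p>1$, put $u_{i,\lambda}=\one_{A_{i,\lambda}}|f_{i,\lambda}|$. The norm on the right is $\|u\|_\Sigma$ with $m=1$. Lemma \ref{lem:dual} gives bounded $\mathcal F_i$-measurable $g_{i,\lambda}\geq0$ with $\|u\|_\Sigma\leq\sum_{i,\lambda}\E u_{i,\lambda}g_{i,\lambda}$, such that $h_i=\sum_\lambda g_{i,\lambda}^q$ satisfy $h_i\leq1$ and $\sum_i\E h_i\leq1$. For $T=\sum_ih_i$, independence yields
\[
\E(T\mid\mathcal F_i)=h_i+\sum_{k\neq i}\E h_k\leq2 .
\]
Apply Lemma \ref{lem:weights} with $\alpha=(i,\lambda)$, $\mathcal G_\alpha=\mathcal F_i$, $v=g$ and $K=2$.
\end{proof}

Theorem \ref{i:weighted} follows by taking $|\Lambda|=1$ and $\mathcal F_i=\sigma(X_i)$. Applied to the weights $w_{i,\lambda}\vee\varepsilon$ with $0\leq\varepsilon<\kappa$, Theorem \ref{thm:weighted} gives both assertions of \cite[Theorem 3.5]{R1}. Indeed, $\kappa^{2-1/p}$ dominates the factors $\kappa^p$ and $(\kappa-\varepsilon)^{2-1/p}$ which appear there.

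\section{The decomposition theorem}\label{sec:decomp}

From now on functions are scalar and $S=\Ob=[n]\times\Omega$, with the product of the counting measure and the probability measure of $\Omega$. On the probability space $(\Omega^n)^m$ define random points of $\Ob^m$ by
\[
Z_i=\big((i_1,x^{(1)}_{i_1}),\dots,(i_m,x^{(m)}_{i_m})\big),\qquad i\in[n]^m .
\]
The law of $Z_i$ is the restriction of the measure of $\Ob^m$ to the $i$-th copy of $\Omega^m$. The analogous statement holds for $Z_{i,J}$, the part of $Z_i$ with coordinates in $J$. Thus
\[
N(f)=\E\Big(\sum_i|f(Z_i)|^p\Big)^{1/p},\qquad\sum_i\E h(Z_i)=\int_{\Ob^m}h\quad\text{for }h\geq0,
\]
and \eqref{eq:main} states that $N(f)\leq\|f\|_\Sigma\leq2^{m/q}N(f)$.

\subsection{The case $m=2$}
As an illustration, we write out the central computation for two variables. Take $g$ from Lemma \ref{lem:dual}, and let $h=g^q$ and $T=\sum_{k,l}h_{k,l}(x_k,y_l)$. Then
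\begin{align*}
\E(T\mid x_i,y_j)={}&h_{i,j}(x_i,y_j)+\sum_{k\neq i}\int_\Omega h_{k,j}(\xi,y_j)\dd\xi\\
&+\sum_{l\neq j}\int_\Omega h_{i,l}(x_i,\eta)\dd\eta+\sum_{k\neq i,\ l\neq j}\int_{\Omega^2}h_{k,l}(\xi,\eta)\dd\xi\dd\eta .
\end{align*}
Each of the four terms is at most $1$, by \eqref{eq:marginals} for $J=\emptyset,\{1\},\{2\},\{1,2\}$ respectively.

\subsection{The general case}\label{ss:general}

\begin{proof}[Proof of Theorem \ref{i:main}]
Fix $J$. By the subadditivity of $t^{1/p}$, followed by Jensen's inequality in the variables $x^{(j)}$, $j\in J$,
\[
N(a)\leq\sum_{i_{J'}}\E\Big(\sum_{i_J}|a(Z_i)|^p\Big)^{1/p}
\leq\sum_{i_{J'}}\E\Big(\int_{\Ob^J}|a(Z_{i,J'},z_J)|^p\dd z_J\Big)^{1/p}=\|a\|_J .
\]
Since $N$ is a norm, $N(f)\leq\|f\|_\Sigma$.

For $p=1$ the converse is just $\|f\|_\Sigma\leq\|f\|_\emptyset=N(f)$. Let $p>1$. We may assume $f\geq0$. Take $g$ from Lemma \ref{lem:dual} and put $T=\sum_kg(Z_k)^q$.

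Fix $i$, and sort the multi-indices $k$ into $2^m$ classes according to the set $J=\{j:k_j\neq i_j\}$. For $k$ in the class of $J$, we have $Z_{k,J'}=Z_{i,J'}$, while $Z_{k,J}$ is independent of $Z_i$. Hence $\E(g(Z_k)^q\mid Z_i)$ is the integral of $g(Z_{i,J'},\cdot)^q$ over the $k_J$-th copy of $\Omega^J$ in $\Ob^J$. Distinct $k$ in the class give disjoint copies, so together they contribute at most $G_J(Z_{i,J'})$. By \eqref{eq:marginals},
\begin{equation}\label{eq:key}
\E(T\mid Z_i)\leq\sum_{J\subset[m]}G_J(Z_{i,J'})\leq2^m\qquad\text{almost surely.}
\end{equation}
Let $\delta>0$. H\"older's inequality for the sum over $i$, and then the conditional Jensen inequality with \eqref{eq:key}, give
\begin{equation}\label{eq:chain}
\begin{aligned}
N(f)&\geq\E\sum_i\frac{f(Z_i)g(Z_i)}{(T+\delta)^{1/q}}
=\sum_i\E\Big[f(Z_i)g(Z_i)\,\E\big((T+\delta)^{-1/q}\mid Z_i\big)\Big]\\
&\geq(2^m+\delta)^{-1/q}\int_{\Ob^m}fg\ \geq\ (2^m+\delta)^{-1/q}\|f\|_\Sigma .
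\end{aligned}
\end{equation}
Letting $\delta\to0$ proves \eqref{eq:main}.

It remains to separate the supports. Since $2^{m/q}<2^m$, there is a decomposition $f=\sum_Ja_J$ with $\sum_J\|a_J\|_J\leq2^mN(f)$. Partition $\Ob^m$ into sets $A_J$ according to which $|a_J|$ is largest, breaking ties in a fixed order. On $A_J$ we have $|f|\leq2^m|a_J|$, so $\sum_J\|\one_{A_J}f\|_J\leq4^mN(f)$.
\end{proof}

\subsection{The size of the constant}
Let $\Omega=[0,1]$, $H=[n]\times[0,1/n]$ and $f=\one_{H^m}$. The set $H$ has measure one, so $\int_{H^m}|a|\leq\|a\|_J$ for all $a$ and $J$. Hence $\|f\|_\Sigma\geq1$. On the other hand, $\sum_if(Z_i)^p$ is a product of $m$ independent copies of a binomial variable $\beta$ with parameters $n$ and $1/n$. Since $\E\beta=1$, H\"older's inequality gives
\[
N(f)=(\E\beta^{1/p})^m\leq\PP(\beta>0)^{m/q}\longrightarrow(1-1/e)^{m/q}\qquad(n\to\infty).
\]
So the base $2$ in \eqref{eq:main} cannot be lowered below $e/(e-1)$, for any $m\geq 1$ and $p>1$.

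\subsection{Undecoupled sums and mean zero kernels}
Let $D$ be the set of strictly increasing multi-indices in $[n]^m$. On $\Omega^n$ put
\[
\widetilde Z_i=\big((i_1,x_{i_1}),\dots,(i_m,x_{i_m})\big),\qquad\widetilde N(f)=\E\Big(\sum_{i\in D}|f(\widetilde Z_i)|^p\Big)^{1/p}.
\]
Our argument applies to $\widetilde N$ directly, with a different number of classes.

\begin{thm}\label{thm:undec}
Let $f\in L^1(\Ob^m)$ and $f_i=0$ for $i\notin D$. Then
\[
\widetilde N(f)\leq\|f\|_\Sigma\leq\binom{2m}{m}^{1/q}\widetilde N(f),
\]
and there is a partition $(A_J)$ of $\Ob^m$ with $\sum_J\|\one_{A_J}f\|_J\leq8^m\widetilde N(f)$.
\end{thm}

\begin{proof}
We follow Subsection \ref{ss:general}, restricting all sums to $D$. For $i\in D$ the coordinates of $\widetilde Z_i$ are independent. Therefore $\widetilde N(a)\leq\|a\|_J$ follows as before, with Jensen's inequality applied conditionally on $\widetilde Z_{i,J'}$ for each fixed $i_{J'}$.

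For the converse, let $p>1$, $f\geq 0$ and $T=\sum_{k\in D}g(\widetilde Z_k)^q$, and fix $i\in D$. Sort $k\in D$ according to the two sets
\[
J'=\big\{j:k_j\in\{i_1,\dots,i_m\}\big\},\qquad R=\{k_j:j\in J'\}\subset\{i_1,\dots,i_m\}.
\]
As $|J'|=|R|$, there are at most $\sum_t\binom mt^2=\binom{2m}m$ classes. Since $k$ is increasing, its class determines $k_{J'}$. So $\widetilde Z_{k,J'}$ is the same function of $\widetilde Z_i$ throughout the class, while $\widetilde Z_{k,J}$ is independent of $\widetilde Z_i$. The class thus contributes at most $G_J(\widetilde Z_{k,J'})\leq1$ to $\E(T\mid\widetilde Z_i)$. Now \eqref{eq:chain} holds for $\widetilde N$ with $\binom{2m}m<4^m$ in place of $2^m$. Separating the supports costs a factor $2^m$.
\end{proof}

Let $1\leq r\leq2$, and call $f$ \emph{canonical} if it satisfies the assumptions of Theorem \ref{i:meanzero}. For such $f$ we have the classical square function estimate
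\begin{equation}\label{eq:sq}
\Big\|\sum_{i\in D}f(\widetilde Z_i)\Big\|_{L^r}\simeq_mQ(f):=\Big\|\Big(\sum_{i\in D}|f(\widetilde Z_i)|^2\Big)^{1/2}\Big\|_{L^r}.
\end{equation}
See \cite[Proposition 7]{Bou}. Constants uniform in $r\in[1,2]$ come from the decoupling, symmetrization and Khintchine inequalities of \cite[Chapter 3]{dlPG}. This estimate is used only in the next corollary, which contains Theorem \ref{i:meanzero}.

\begin{cor}\label{cor:meanzero}
Write $\|\cdot\|_{J,r}$ for the norm of $L^r(\Ob^{J'},L^2(\Ob^J))$. For canonical $f$,
\[
\Big\|\sum_{i\in D}f(\widetilde Z_i)\Big\|_{L^r}\simeq_m\inf_{f=\sum_Ja_J}\sum_{J\subset[m]}\|a_J\|_{J,r},
\]
whether or not the $a_J$ are required to be canonical.
\end{cor}

\begin{proof}
By \eqref{eq:sq} we may replace the left hand side by $Q(f)$. With $p=2/r$ we have $Q(a)^r=\widetilde N(|a|^r)$ and $\|a\|_{J,r}^r=\big\||a|^r\big\|_J$. Hence $Q(a)\leq\|a\|_{J,r}$, and $Q(f)\leq\sum_J\|a_J\|_{J,r}$ for every decomposition.

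Conversely, Theorem \ref{thm:undec} for $|f|^r$ gives a partition with $\sum_J\|\one_{A_J}f\|_{J,r}^r\leq8^mQ(f)^r$. Let $P$ be the operator which centers each kernel in each of its $m$ variables. Averaging the kernels in one variable is a contraction for $\|\cdot\|_{J,r}$, by the inequalities of Minkowski and Jensen, so $P$ has norm at most $2^m$. The functions $a_J=P(\one_{A_J}f)$ are canonical and add up to $Pf=f$. Each satisfies $\|a_J\|_{J,r}\leq16^mQ(f)$.
\end{proof}

\end{document}
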